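\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cdef}[1]{\textsf{\textbf{#1}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
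\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Uniform boundedness of entanglements]{Uniform boundedness of entanglements of division fields of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree $d$. Assuming the weak Bombieri--Lang conjecture, we prove that for every prime $p$, the $p$-power division field of $A$ meets the compositum of all division fields of level prime to $p$ in an extension of $K$ whose degree is bounded in terms of $g$ and $d$ alone. In each dimension and degree, therefore, only finitely many groups occur as the type of a $(p,q)$-entanglement. Under the same hypothesis, an inclusion $K(A[a])\subseteq K(A[b])$ forces $a$ to divide $\lcm(b,M)$, where $M$ depends only on $g$ and $d$.

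Without any hypothesis, we bound the entanglement at each prime by a polynomial in the Faltings height. The results hold for all abelian varieties, and the proofs do not require the $\ell$-adic monodromy groups to be known.
\end{abstract}
\maketitle

\section{\bf Introduction}\label{sec:intro}

Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $K$. The Galois action on the torsion of $A$ is a representation
\[
\rho_A\colon \Gal(\overline K/K)\longrightarrow \prod_{\ell\text{ prime}}\GL_{2g}(\ZZ_\ell).
\]
To know its image, one has to know the $\ell$-adic images and also how they are glued together. The gluing is governed by the intersections of the division fields $K(A[a])$. Serre \cite{Ser13} proved that it disappears after a finite extension of $K$, which depends on $A$.

Daniels and Morrow \cite{DM} set up a group theoretic framework for these intersections. For elliptic curves over $\QQ$, they classified the infinite families in which two division fields of prime level meet for a reason other than the Weil pairing and the Kronecker--Weber theorem. Only three Galois groups appear in their list, namely $\ZZ/2\ZZ$, $\ZZ/3\ZZ$ and $S_3$. This raises a question of uniformity. If we allow every abelian variety of a given dimension, every number field of a given degree and every pair of primes, is the list still finite?

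\subsection*{Main contributions}
We show that the weak Bombieri--Lang conjecture gives a positive answer. We use the following terminology, which is that of \cite{DM} extended to abelian varieties.

\begin{defn}\label{defn:entanglement}
Let $a,b$ be positive integers, and put
\[
T=\Gal\bigl(K(A[a])\cap K(A[b])\,/\,K(A[\gcd(a,b)])\bigr).
\]
If $T$ is non-trivial, then $A/K$ has an \cdef{$(a,b)$-entanglement} of \cdef{type} $T$.
\end{defn}

Three examples show what form a uniform statement can take.

\begin{example}
Let $q\equiv 1\pmod 4$ be prime and let $E/\QQ$ be the curve $y^2=(x-1)(x^2-q)$. Then $\QQ(E[2])=\QQ(\sqrt q)\subseteq\QQ(\zeta_q)\subseteq \QQ(E[q])$. The primes involved in an entanglement are therefore unbounded, and one can only hope to bound its type.
\end{example}

\begin{example}
Let $p\neq q$ be primes congruent to $1$ modulo $d$, and let $\chi_p,\chi_q$ be Dirichlet characters of order $d$ and conductors $p,q$. Let $K$ be the field of degree $d$ cut out by $\chi_p\chi_q$. Over $K$ we have $\chi_p=\chi_q^{-1}$, and this character still has order $d$. Hence $d$ divides $[K(A[p])\cap K(A[q]):K]$ for every $A/K$, and any bound must depend on $d$.
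\end{example}

\begin{example}
Let $F$ be a field of degree $g$ whose Galois closure has group $S_g$, and let $A/\QQ$ be the Weil restriction of an elliptic curve over $F$. The Galois closure of $F$ lies in $\QQ(A[p])$ for every prime $p$. Thus any bound must depend on $g$, and non-abelian types occur at arbitrarily large primes.
\end{example}

\subsection*{Statement of results}
Our first three theorems assume the following conjecture.

\begin{conjecture}[Weak Bombieri--Lang]\label{conj:BL}
Let $Y$ be a smooth, projective, geometrically integral variety of general type and positive dimension over a number field $k$. Then $Y(k)$ is not Zariski dense in $Y$.
\end{conjecture}

As reported in \cite[\S1.4]{Tur}, Alp\"oge announced on 7 December 2026 that he and a colleague have proved this conjecture, and have also answered Serre's uniformity question for elliptic curves. The announcement does not contain the proofs, and we treat the conjecture as a hypothesis.

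\begin{thmx}\label{thm:main}
Assume Conjecture \ref{conj:BL}. For all $g,d\geq 1$ there is an integer $C=C(g,d)$ with the following property. If $A$ is an abelian variety of dimension $g$ over a number field $K$ of degree at most $d$, then
\[
[K(A[p^\infty])\cap K(A[m]):K]\leq C
\]
for every prime $p$ and every $m$ prime to $p$. In particular, only finitely many groups occur as the type of a $(p^i,q^j)$-entanglement as $K$, $A$, the primes $p,q$ and the exponents $i,j$ vary.

For arbitrary $a$ and $b$, the type of an $(a,b)$-entanglement of $A$ has exponent dividing $C!$ and order at most $C^k$, where $k$ is the number of primes dividing $a/\gcd(a,b)$.
\end{thmx}

The extreme case of entanglement is an inclusion of division fields. The next theorem controls inclusions at all levels, whether or not they are coprime.

\begin{thmx}\label{thm:coincidence}
Assume Conjecture \ref{conj:BL}. There is an integer $M=M(g,d)$ such that, for $A/K$ as in Theorem \ref{thm:main},
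\[
K(A[a])\subseteq K(A[b])\quad\Longrightarrow\quad a\mid\lcm(b,M).
\]
In particular, $K(A[a])=K(A[b])$ implies $\lcm(a,M)=\lcm(b,M)$.
\end{thmx}

For semistable abelian varieties, the dependence on $k$ in Theorem \ref{thm:main} can only come from unramified extensions.

\begin{thmx}\label{thm:semistable}
Assume Conjecture \ref{conj:BL}. Let $A/K$ be as in Theorem \ref{thm:main} and semistable, and let $a,b$ be coprime. Then $K(A[a])\cap K(A[b])$ has degree at most $C^{2C}$ over an extension of $K$ that is unramified at all finite places. In particular, only finitely many groups occur as types of entanglements at coprime levels of semistable abelian varieties of dimension $g$ over $\QQ$.
\end{thmx}

The conjecture is used only to bound discriminants of endomorphism rings. Replacing that bound by the estimates of Masser and W\"ustholz gives an unconditional result. Write $h(A)$ for the stable Faltings height.

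\begin{thmx}\label{thm:height}
There are constants $c=c(g,d)$ and $\gamma=\gamma(g)$ such that for every abelian variety $A$ of dimension $g$ over a number field $K$ of degree at most $d$, every prime $p$ and every $m$ prime to $p$,
\[
[K(A[p^\infty])\cap K(A[m]):K]\leq c\cdot\max(1,h(A))^{\gamma}.
\]
\end{thmx}

We have not proved Theorems \ref{thm:main}--\ref{thm:semistable} unconditionally, and their constants are ineffective. Outside the setting of Theorem \ref{thm:semistable}, we also do not bound the order of the type uniformly when both $a$ and $b$ have many prime factors; see Remark \ref{rem:limits}.

\subsection*{Overview of proof of Theorem \ref{thm:main}}
For a non-CM elliptic curve, one can bound entanglements by bounding the index of the image in $\GL_2(\widehat\ZZ)$. In higher dimension, the Mumford--Tate conjecture is open and the endomorphism ring does not determine the monodromy groups. Our argument does not identify these groups. It bounds the Galois group $Q_p$ of the entanglement at $p$ directly.

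\medskip
\noindent\underline{\sc Step 1}:
The group $Q_p$ is a quotient of a $p$-adic linear group and also of a subgroup of $\prod_{\ell\neq p}\GL_{2g}(\ZZ_\ell)$. This forces it to be abelian after a base change of bounded degree (Proposition \ref{prop:abelian}).

\medskip
\noindent\underline{\sc Step 2}:
We show that the abelian quotients of a group $G\subseteq\GL_{2g}(\ZZ_p)$ come from determinants, up to an error that is polynomial in the discriminants of the algebras spanned by $G$ and its subgroups of bounded index (Proposition \ref{prop:commutator}). The tool is an integral substitute for the Casimir operator, which the Nullstellensatz provides for all primes at once (Lemma \ref{lem:casimir}).

\medskip
\noindent\underline{\sc Step 3}:
Up to bounded exponent, the determinants are generated by inertia above $p$ (Lemma \ref{lem:det}). On the prime-to-$p$ torsion this inertia is unipotent, so Step 2, applied at the other primes, shows that its image in $Q_p$ is small. The result is a bound for $Q_p$ in terms of discriminants of endomorphism rings (Theorem \ref{thm:core}).

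\medskip
\noindent\underline{\sc Step 4}:
Under Conjecture \ref{conj:BL}, these discriminants are uniformly bounded (Proposition \ref{prop:coleman}).

\subsection*{Related results}
For elliptic curves over $\QQ$, entanglements and coincidences of division fields are studied in \cite{BJ,DLR,DM,DLRM,JM}. Campagna and Pengo \cite{CP} treat elliptic curves with complex multiplication, and Day and Gajek-Leonard \cite{DGL} study the types that arise after base change. For a fixed abelian variety, Serre's theorem \cite{Ser13} bounds the degrees in Theorem \ref{thm:main} independently of $p$ and $m$. Step 1 is close in spirit to the group theory in his proof. Zywina \cite{Zyw} bounds the index of the $\ell$-adic image, for large $\ell$, in terms of the degree, the height and an auxiliary prime. No auxiliary prime appears in Theorem \ref{thm:height}.

The closest earlier result is due to Turcas \cite{Tur}, who deduces from Conjecture \ref{conj:BL} a uniform bound for the adelic index of non-CM elliptic curves. This gives Theorem \ref{thm:main} for such curves. In Step 4 we use his idea of counting isogenous abelian varieties, over a common field, on a fixed Siegel modular variety, and we insert this count into the classical argument of Tate \cite{Tate} and Faltings \cite{Fal}. The conclusion of Step 4 is a form of Coleman's conjecture. R\'emond \cite{Rem} and Orr, Skorobogatov and Zarhin \cite{OSZ} derived other uniformity statements from that conjecture, and Lemma \ref{lem:disc} follows an idea from \cite{OSZ}. Our main contribution is Steps 2 and 3, which pass from endomorphisms to entanglements.

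\subsection*{Outline of paper}
Section \ref{sec:prelim} collects the results that we quote. Sections \ref{sec:groups} and \ref{sec:commutators} are purely group theoretic and carry out Steps 1 and 2. Section \ref{sec:galois} applies them to abelian varieties and proves Theorem \ref{thm:height}. Section \ref{sec:coleman} contains Step 4, and Section \ref{sec:uniform} proves Theorems \ref{thm:main}--\ref{thm:semistable}.

\subsection*{Conventions}
Throughout, $n=2g$. Subgroups of profinite groups are closed, including commutator subgroups and the subgroup $G^m$ generated by the $m$-th powers in $G$. A \cdef{section} of a profinite group is a continuous quotient of a subgroup. For $G\subseteq\GL_n(\ZZ_p)$, we write $\overline G$ for its image in $\GL_n(\FF_p)$ and $G(k)$ for the kernel of reduction modulo $p^k$, so that $G(0)=G$. We put $k_p=1$ for odd $p$ and $k_2=2$.

\section{\bf Preliminaries}\label{sec:prelim}

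\subsection{Galois representations of abelian varieties}
Let $G$ be the image of $\rho_A$. Let $G_\ell$ be its projection to $\GL(T_\ell A)\simeq\GL_n(\ZZ_\ell)$, and let $G^{(p)}$ be its projection to $\prod_{\ell\neq p}G_\ell$. Put
\[
U_p=\{x\in G: x_\ell=1\text{ for all }\ell\neq p\},\qquad Q_p=G_p/U_p,
\]
where $U_p$ is viewed as a normal subgroup of $G_p$. By Galois theory, $Q_p$ is the Galois group over $K$ of
\[
F_p=K(A[p^\infty])\cap K(A[m]:p\nmid m).
\]
In particular, $Q_p$ is also a quotient of $G^{(p)}$. Base change can only shrink $U_p$, so for a finite extension $L/K$ we have
\begin{equation}\label{eq:basechange}
|Q_p(A/K)|\leq [L:K]\cdot|Q_p(A/L)|.
\end{equation}

\begin{lemma}\label{lem:type}
The group $T$ of Definition \ref{defn:entanglement} is a section of $\prod_{\ell\in S}Q_\ell$, where $S$ is the set of primes dividing $a/\gcd(a,b)$.
\end{lemma}

\begin{proof}
Let $N_m\subseteq G$ be the kernel of reduction modulo $m$, so that $T=N_{\gcd(a,b)}/N_aN_b$. Suppose that $x\in N_{\gcd(a,b)}$ has trivial image in $\prod_{\ell\in S}Q_\ell$. Then some $u\in\prod_{\ell\in S}U_\ell\subseteq G$ has the same components as $x$ at $S$. The integer $\gcd(a,b)$ has the same valuation as $b$ at primes in $S$, and the same valuation as $a$ elsewhere. Hence $u\in N_b$ and $xu^{-1}\in N_a$, so $x$ is trivial in $T$.
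\end{proof}

We use the following standard facts. By Faltings \cite{Fal}, the Galois module $V_\ell A$ is semisimple, and $\End_K(A)\otimes\ZZ_\ell=\End_{G_\ell}(T_\ell A)$. The Weil pairing of a polarization, divided by a power of $\ell$, is an equivariant pairing $T_\ell A\times T_\ell A\to\ZZ_\ell(1)$ that is surjective. It follows that $\zeta_m\in K(A[m])$ for all $m$.

Call $A/K$ \cdef{neat} if it is semistable and all its endomorphisms are defined over $K$. This property is preserved by base change. All endomorphisms are defined over $K(A[r])$ for any $r\geq3$ \cite{Sil}, so Raynaud's criterion \cite[IX.4.7]{SGA7} shows that $A$ is neat over $K(A[12])$. If $A$ is semistable, then inertia at a place $v\nmid\ell$ acts unipotently on $V_\ell A$ \cite[IX]{SGA7}, and $V_\ell A$ is a semistable representation at each $v\mid\ell$ \cite{CI}.

\subsection{Discriminants of endomorphism rings}
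For $x\in\End(A_{\overline K})$, let $\tr(x)\in\ZZ$ be its trace on any Tate module. For a $\ZZ$-basis $(x_i)$ of $\End(A_{\overline K})$, put
\[
\disc(A)=|\det(\tr(x_ix_j))|\geq 1.
\]
If $A$ is principally polarized, with Rosati involution $\dagger$, this is also the discriminant of the positive definite form $\tr(xy^\dagger)$. The endomorphism ring of $A$ is an orthogonal direct summand of that of $A\times B$, so $\disc(A)$ divides $\disc(A\times B)$. By Zarhin's trick, $(A\times A^\vee)^4$ has a principal polarization over $K$, and its height is $8h(A)$.

\begin{prop}[Masser--W\"ustholz]\label{prop:MW}
Let $A$ and $B$ be isogenous abelian varieties of dimension $g$ over a number field of degree at most $d$. Then $\disc(B)\leq c\max(1,h(A))^{\gamma}$, where $c$ depends only on $g,d$ and $\gamma$ only on $g$.
\end{prop}

\begin{proof}
By Zarhin's trick, we may assume that $A$ and $B$ are principally polarized. By \cite{MW94}, the stated inequality holds with $h(B)$ in place of $h(A)$. By \cite{MW93}, there is an isogeny $f\colon A\to B$ whose degree satisfies a bound of the stated form. Finally, $h(B)\leq h(A)+\frac12\log\deg f$.
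\end{proof}

\subsection{Points on Siegel modular varieties}
For $r\geq3$, let $\mathcal A_g(r)$ be the fine moduli space over $\QQ(\zeta_r)$ of principally polarized abelian varieties of dimension $g$ with symplectic level $r$ structure.

\begin{prop}[Abramovich--Voloch, Brunebarbe]\label{prop:count}
Assume Conjecture \ref{conj:BL}, and let $r>12g$. For number fields $L\supseteq\QQ(\zeta_r)$, the cardinality of $\mathcal A_g(r)(L)$ is bounded in terms of $g$, $r$ and $[L:\QQ]$.
\end{prop}

Indeed, Brunebarbe \cite{Bru} proved that for $r>12g$ every positive-dimensional subvariety of $\mathcal A_g(r)_{\mathbb C}$ is of general type. For varieties with this property, the bound is \cite[Theorem 1.7]{AV}, combined with the fibered power theorem \cite{Abr}. The deduction is written out in \cite[Lemma 2.2]{Tur}, which also explains why the conjecture over number fields suffices. That lemma is stated for $\mathcal A_2(29)$, but its proof uses only Brunebarbe's theorem.

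\subsection{Finite linear groups}

\begin{theorem}[{Larsen--Pink \cite[Theorem 0.2]{LP}}]\label{thm:LP}
There is an integer $J=J(n)$ such that every subgroup $\Gamma\subseteq\GL_n(\FF_p)$ has normal subgroups $\Gamma_3\subseteq\Gamma_2\subseteq\Gamma_1$ for which
\begin{enumerate}
\item $[\Gamma:\Gamma_1]\leq J$,
\item $\Gamma_1/\Gamma_2$ is a possibly empty product of finite simple groups of Lie type in characteristic $p$,
\item $\Gamma_2/\Gamma_3$ is abelian of order prime to $p$, and $\Gamma_3$ is a $p$-group.
\end{enumerate}
\end{theorem}

We also use an elementary fact. If $\ell\neq p$, then a pro-$\ell$ subgroup of $\GL_n(\ZZ_p)$ is a finite $\ell$-group, and so it consists of monomial matrices in a suitable basis of $\Qpbar^{\,n}$.

\section{\bf Group theoretic constraints on entanglements}\label{sec:groups}

In this section we show that $Q_p$ is close to abelian for purely group theoretic reasons.

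\subsection*{Notation}
For $D\subseteq\GL_n(\ZZ_p)$ and $k\geq1$, let $\gr_kD\subseteq M_n(\FF_p)$ be the image of $D(k)$ under $1+p^kX\mapsto X\bmod p$. It is a subspace isomorphic to $D(k)/D(k+1)$. For $k\geq k_p$ we have
\begin{equation}\label{eq:power}
(1+p^kX)^p\equiv 1+p^{k+1}X \pmod{p^{k+2}},\qquad\text{and hence}\qquad \gr_kD\subseteq\gr_{k+1}D.
\end{equation}
For a subgroup $D'\subseteq D$, counting modulo each power of $p$ gives
\begin{equation}\label{eq:index}
[D(1):D'(1)]=\prod_{k\geq1}[\gr_kD:\gr_kD'].
\end{equation}

\begin{lemma}\label{lem:shift}
Let $D'\subseteq D\subseteq\GL_n(\ZZ_p)$, and let $c\geq0$ and $k_1\geq 1$. If $\gr_{k+c}D'\supseteq\gr_kD$ for all $k\geq k_1$, then $[D:D']\leq p^{n^2(k_1+2c)}$.
\end{lemma}

\begin{proof}
The index $[D:D(1)]$ and each factor of \eqref{eq:index} with $k<k_1+c$ are at most $p^{n^2}$. For $k\geq k_1+c$, the $k$-th factor is at most $p^{\dim\gr_kD-\dim\gr_{k-c}D}$. These exponents telescope, and their partial sums are at most $cn^2$.
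\end{proof}

\begin{lemma}\label{lem:exponent}
A section of $\GL_n(\ZZ_p)$ of exponent dividing $m$ has order at most $m^{4n^2}$.
\end{lemma}

\begin{proof}
Passing to finite quotients and then to Sylow subgroups, it is enough to bound $[P:P^m]$ when $P\subseteq\GL_n(\ZZ_p)$ is a pro-$\ell$ group and $m=\ell^c$ with $c\geq1$. If $\ell=p$, then \eqref{eq:power} shows that Lemma \ref{lem:shift} applies with $k_1=2$, giving the bound $p^{n^2(2+2c)}\leq m^{4n^2}$. If $\ell\neq p$, then $P$ has a diagonalizable subgroup of index at most $n!$, which is generated by $n$ elements. Hence $[P:P^m]\leq n!\,m^n\leq m^{4n^2}$.
\end{proof}

\begin{lemma}\label{lem:fusion}
Let $e=n!$, and let $Q$ be a finite section of $\prod_{\ell\neq p}\GL_n(\ZZ_\ell)$. If $P\subseteq Q$ is a $p$-subgroup, $y\in P$, and $x\in Q$ normalizes $P$, then $x^e$ commutes with $y^e$.
\end{lemma}

\begin{proof}
We may assume that $Q=\langle x\rangle P$. Write $Q$ as a quotient of a subgroup $\widetilde Q$ of the product, and let $S$ be a Sylow pro-$p$ subgroup of the preimage of $P$. Then $S$ maps onto $P$, and by the Frattini argument the normalizer of $S$ in $\widetilde Q$ maps onto $Q$. We may therefore lift $y$ to $S$ and $x$ to the normalizer of $S$, and check the assertion in a single factor $\GL_n(\ZZ_\ell)$.

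In that factor $S$ is monomial, so $S^e$ is diagonal. The element $x$ normalizes $S^e$ and hence permutes its common eigenspaces, of which there are at most $n$. Thus $x^e$ preserves each of them and commutes with $S^e$.
\end{proof}

\begin{prop}\label{prop:abelian}
There is an integer $J_1=J_1(n)$ with the following property. If a profinite group $Q$ is a section of both $\GL_n(\ZZ_p)$ and $\prod_{\ell\neq p}\GL_n(\ZZ_\ell)$, then $Q$ has an abelian subgroup of index at most $J_1$.
\end{prop}

\begin{proof}
By compactness we may assume that $Q$ is finite. Write it as a quotient of $D\subseteq\GL_n(\ZZ_p)$, and put $e=n!$. We first find normal subgroups $P\subseteq Q_2$ of $Q$ such that $P$ is a $p$-group, $Q_2/P$ is abelian of order prime to $p$, and $[Q:Q_2]$ is bounded in terms of $n$.

If $p\leq 2e+1$, take both to be the image of $D(1)$. Otherwise, apply Theorem \ref{thm:LP} to $\overline D$, and let $P\subseteq Q_2\subseteq Q_1$ be the images in $Q$ of the preimages of $\Gamma_3\subseteq\Gamma_2\subseteq\Gamma_1$. A finite simple group of Lie type in characteristic $p\geq5$ has $\PSL_2(\FF_p)$ as a section. The latter has a subgroup of order $p$ on which a normalizing element acts with order $(p-1)/2>e$. By Lemma \ref{lem:fusion} it is not a section of $Q$. Hence $Q_1=Q_2$, and $[Q:Q_2]\leq J$.

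By the Schur--Zassenhaus theorem, $Q_2=P\rtimes B$ with $B$ abelian. Lemma \ref{lem:fusion} shows that $P^e$ is abelian and commutes with $B^e$. So $P^eB^e$ is abelian, and by Lemma \ref{lem:exponent} its index in $Q_2$ is at most $e^{8n^2}$.
\end{proof}

\section{\bf Commutators and discriminants}\label{sec:commutators}

We now bound the abelian quotients of a $p$-adic linear group in terms of the associative algebra that it spans.

\subsection*{Notation}
In this section, $G\subseteq\GL_n(\ZZ_p)$ is any subgroup acting semisimply on $V=\QQ_p^n$. Let $\Lambda$ and $\cE$ be its spans in $M_n(\QQ_p)$ over $\ZZ_p$ and $\QQ_p$, respectively. The algebra $\cE$ is semisimple, so the form $\tr(xy)$ is non-degenerate on it. Let $\delta(G)$ be the power of $p$ that generates the discriminant of this form on $\Lambda$.

Let $\cZ$ be the center of $\cE$. As $\tau$ runs over the $\QQ_p$-algebra homomorphisms $\cZ\to\Qpbar$, we have
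\[
\cE\otimes\Qpbar=\prod_\tau M_{d_\tau}(\Qpbar),\qquad V\otimes\Qpbar=\bigoplus_\tau V_\tau,
\]
where $V_\tau$ is a sum of $m_\tau\geq1$ copies of the standard module of the factor indexed by $\tau$. Define
\[
\psi_\tau(x)=\det(x\,|\,V_\tau),\qquad H=\bigcap_\tau\ker(\psi_\tau|_G),\qquad \cE^0=\{X\in\cE:\tr(X\,|\,V_\tau)=0\text{ for all }\tau\}.
\]
Then $[G,G]\subseteq H$ and $\cE=\cZ\oplus\cE^0$.

\begin{lemma}\label{lem:casimir}
There are positive integers $N$ and $\kappa$, depending only on $n$, with the following property. For every $p$ and every $G$ as above, there are finitely many $g_i\in G$ and $a_i\in\ZZ_p$, and an integer $c\geq0$ with $p^c\mid N\delta(G)^\kappa$, such that
\begin{equation}\label{eq:casimir}
\sum_i a_i\,(g_iXg_i^{-1}-X)=p^cX\qquad\text{for all }X\in\cE^0.
\end{equation}
\end{lemma}

\begin{proof}
We may fix $r=\dim\cE\leq n^2$. Let $\cO$ be the coordinate ring of $\GL_n^r$ over $\ZZ$, with universal point $(x_1,\dots,x_r)$, and let $\Theta=\det(\tr(x_ix_j))\in\cO$. Where $\Theta\neq0$, the span of the $x_i$ has a dual basis $(x_i^*)$ for the trace form, with entries in $\cO[1/\Theta]$. Let $Y$ be the closed subscheme of $\{\Theta\neq0\}$ over $\QQ$ defined by the equations
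\[
x_ix_j=\sum_k\tr(x_ix_jx_k^*)\,x_k.
\]
At a geometric point of $Y$, the span of the $x_i$ is closed under multiplication, so by Cayley--Hamilton it contains $1$ and the $x_i^{-1}$. It is a semisimple algebra because its trace form is non-degenerate. We use the notation $\cE,\cZ,\cE^0,d_\tau,m_\tau$ for this algebra too.

Consider the operator $\Phi(X)=\sum_i x_iXx_i^*$ on $\cE$, which does not depend on the choice of basis. Computing with matrix units shows that the $\tau$-component of $\Phi(X)$ is the scalar $\tr(X_\tau)/m_\tau$, where $X_\tau$ is the corresponding $d_\tau\times d_\tau$ block of $X$. Thus $\Phi$ kills $\cE^0$ and has determinant $\prod_\tau d_\tau/m_\tau$ on $\cZ$.

Let $\mathcal W$ be the set of words of length at most $r^2$ in the $x_i$. For a tuple $\mathbf a=(a_w)_{w\in\mathcal W}$, put
\[
\omega_{\mathbf a}=\sum_{w}a_w(\Ad(w)-1),\qquad
f_{\mathbf a}=\det\Bigl(\tr\bigl((\omega_{\mathbf a}+\Phi)(x_i)\,x_j^*\bigr)\Bigr)_{i,j}.
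\]
If the $a_w$ are integers, then $f_{\mathbf a}\in\cO[1/\Theta]$. Since $\omega_{\mathbf a}$ kills $\cZ$ and preserves $\cE^0$, at each point of $Y$ we have
\begin{equation}\label{eq:f}
f_{\mathbf a}=\det(\omega_{\mathbf a}\,|\,\cE^0)\prod_\tau d_\tau/m_\tau.
\end{equation}

We claim that the finitely many functions $f_{\mathbf a}$ with $\mathbf a\in\{0,\dots,r\}^{\mathcal W}$ have no common zero on $Y$. At a geometric point, the abstract group generated by the $x_i$ acts semisimply on the standard module. By Chevalley's theorem on tensor products in characteristic zero, it acts semisimply on $\cE$ by conjugation, with invariants $\cZ$. The projection onto $\cE^0$ along $\cZ$ therefore lies in the algebra generated by the $\Ad(x_i)$. This algebra has dimension at most $r^2$, so it is spanned by the $\Ad(w)$ with $w\in\mathcal W$. As the projection kills $1$, it has the form $\omega_{\mathbf a}$. Hence $f_{\mathbf a}$ is a non-zero polynomial in $\mathbf a$. Its degree is at most $r$, and the claim follows.

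By the Nullstellensatz, after clearing denominators, there is an identity
\[
\sum_{\mathbf a}u_{\mathbf a}f_{\mathbf a}=N_0\Theta^\kappa\quad\text{on }Y,
\]
with $u_{\mathbf a}\in\cO$ and positive integers $N_0,\kappa$. It does not involve $p$. By Nakayama's lemma, $G$ contains a $\ZZ_p$-basis of $\Lambda$. This basis is a point of $Y(\QQ_p)$ at which the $u_{\mathbf a}$ are integral and $\Theta$ is a unit times $\delta(G)$. So some $f_{\mathbf a}$ has valuation at most that of $N_0\delta(G)^\kappa$ at this point.

The operator $\omega_{\mathbf a}$ preserves the lattice $\Lambda\cap\cE^0$, so its characteristic polynomial on $\cE^0$ has coefficients in $\ZZ_p$. Since $\prod_\tau m_\tau$ divides $n!$, equation \eqref{eq:f} shows that its determinant is a unit times $p^c$, with $p^c\mid n!N_0\delta(G)^\kappa$. By Cayley--Hamilton, a polynomial in $\omega_{\mathbf a}$ over $\ZZ_p$ without constant term acts on $\cE^0$ as $p^c$. This operator comes from the augmentation ideal of the group ring of $G$, and so it has the form \eqref{eq:casimir}.
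\end{proof}

Enlarge $N$ so that it is divisible by every prime up to $\max(J,3)$. We say that $p$ is \cdef{good} for $G$ if $p\nmid N\delta(G)$, and we put
\[
\eta(G)=(N\delta(G)^\kappa)^{5n^2}.
\]

\begin{lemma}\label{lem:good}
If $p$ is good for $G$, then $\overline G$ has no non-trivial normal $p$-subgroup and no composition factor of order $p$.
\end{lemma}

\begin{proof}
The trace form is non-degenerate on the $\FF_p$-span of $\overline G$. This algebra is therefore semisimple, and $\overline G$ acts semisimply on $\FF_p^n$. A normal $p$-subgroup acts trivially on each simple summand, so it is trivial. The second assertion now follows from Theorem \ref{thm:LP}, because $\Gamma_3=1$ and $p>J$.
\end{proof}

\begin{prop}\label{prop:commutator}
Let $G$ and $H$ be as above.
\begin{enumerate}
\item If $D\subseteq H$ is normal in $G$, then $D/[G,D]$ is finite, and the $p$-part of its order divides $\eta(G)$.
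\item Suppose that every subgroup $G_1\subseteq G$ of index at most $n!$ spans $\cE$ and satisfies $\eta(G_1)\leq\eta$. Then $H/[G,G]$ has exponent at most $\max(\eta,J!\,n!)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $g_i,a_i,c$ from Lemma \ref{lem:casimir}. Let $k\geq c+k_p$ and $h\in D(k)$, and put $X=\log h\in\cE$. We have $\tr(X\,|\,V_\tau)=\log\psi_\tau(h)=0$, so $X\in\cE^0$. The logarithm series gives $h\equiv1+X$ modulo $p^{2k+1-k_p}$. Modulo this power of $p$, multiplication in $1+p^kM_n(\ZZ_p)$ corresponds to addition. Hence, by \eqref{eq:casimir},
\[
\prod_i(g_ihg_i^{-1}h^{-1})^{a_i}\equiv 1+p^cX\pmod{p^{2k+1-k_p}}.
\]
The left side lies in $[G,D]$, and $2k+1-k_p\geq k+c+1$. Therefore
\begin{equation}\label{eq:shift}
\gr_{k+c}[G,D]\supseteq\gr_kD\qquad\text{for all }k\geq c+k_p.
\end{equation}
Lemma \ref{lem:shift} now gives $[D:[G,D]]\leq p^{n^2(3c+2)}$. If $p$ is not good, this power of $p$ divides $\eta(G)$, and we are done.

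If $p$ is good, then $c=0$ and $k_p=1$, so \eqref{eq:shift} and \eqref{eq:index} give $D(1)\subseteq[G,D]$. The abelian group $D/[G,D]$ is then a quotient of the normal subgroup $\overline D$ of $\overline G$. By Lemma \ref{lem:good}, its order is prime to $p$.

(2) Apply the above with $D=H$. If $p$ is not good for $G$, then $[H:[G,G]]\leq\eta(G)$. Suppose that $p$ is good for $G$, so that $H/[G,G]=\overline H/[\overline G,\overline G]$. Apply Theorem \ref{thm:LP} to $\overline G$. By Lemma \ref{lem:good}, the group $\Gamma_2$ is abelian of order prime to $p$. Since $\overline G$ permutes its common eigenspaces over $\overline\FF_p$, its centralizer in $\overline G$ has index at most $n!$. Let $G_1\subseteq G$ be the preimage of this centralizer. If $p$ is not good for $G_1$, then $|\overline H|\leq p^{n^2}\leq\eta(G_1)$, and again we are done.

Suppose that $p$ is good for $G_1$. Lemma \ref{lem:casimir}, applied to $G_1$, expresses the projection $\omega\colon\cE\to\cE^0$ along $\cZ$ as $\sum_i a_i(\Ad(g_i)-1)$ with $g_i\in G_1$. Let $t\in H$ have image $\bar t\in\Gamma_2$. The $g_i$ commute with $t$ modulo $p$, so $\omega(t)\in pM_n(\ZZ_p)$. Thus $t$ is congruent modulo $p$ to the element $z=t-\omega(t)$ of $\cZ$. All eigenvalues of $t$ on $V_\tau$ are therefore congruent to $\tau(z)$ modulo the maximal ideal. Their product is $\psi_\tau(t)=1$, so their reductions have order dividing $\dim V_\tau$. It follows that $\bar t^{\,n!}$ is unipotent, and hence trivial. We have shown that $\overline H\cap\Gamma_2$ is killed by $n!$.

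Finally, $\Gamma_1/\Gamma_2$ is perfect, so $\Gamma_1=\Gamma_2[\Gamma_1,\Gamma_1]$. For $x\in\overline H$ we have $x^{J!}\in\Gamma_1$, so $x^{J!}$ is congruent modulo $[\overline G,\overline G]$ to an element of $\overline H\cap\Gamma_2$. Hence $J!\,n!$ kills $\overline H/[\overline G,\overline G]$.
\end{proof}

\section{\bf Entanglements for images of Galois associated to abelian varieties}\label{sec:galois}

We return to an abelian variety $A/K$ of dimension $g$, with $[K:\QQ]\leq d$. Everything in this section is unconditional.

\subsection*{Notation}
We apply Section \ref{sec:commutators} to the groups $G_\ell$, and write $\Lambda_\ell$, $\cE_\ell$ and $H_\ell$ for the resulting objects. Suppose that $A/K$ is neat. By Faltings's theorem, $\cE_\ell$ and $\End(A)\otimes\QQ_\ell$ are each other's commutants. Hence every open subgroup of $G_\ell$ spans $\cE_\ell$, and the center of $\cE_\ell$ is $Z\otimes\QQ_\ell$, where $Z$ is the center of $\End(A)\otimes\QQ$.

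\begin{lemma}\label{lem:disc}
Let $A/K$ be neat, and suppose that $\disc(B)\leq\Delta$ for every $B/K$ that is $K$-isogenous to $A^n$. Then $\prod_\ell\delta(G_\ell)\leq (n!)^{n^2}\Delta$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of primes. The Galois module $V_\ell(A^n)\simeq M_n(\QQ_\ell)$ contains $\cE_\ell$ as a direct summand. So there is $B/K$, isogenous to $A^n$ over $K$, such that $\Lambda_\ell$ is a direct summand of the Galois module $T_\ell B$ for every $\ell\in S$. All endomorphisms of $B$ are defined over $K$.

By Faltings's theorem, $\End(B)\otimes\ZZ_\ell$ has the ring of right multiplications on $\Lambda_\ell$ as an orthogonal direct summand for the trace form. On the factor of $\cE_\ell$ indexed by $\tau$, the trace of right multiplication is $d_\tau/m_\tau$ times the trace on $V_\ell A$. The summand therefore has discriminant $\delta(G_\ell)\prod_\tau(d_\tau/m_\tau)^{d_\tau^2}$, up to a unit. It follows that $\prod_{\ell\in S}\delta(G_\ell)$ divides $(n!)^{n^2}\disc(B)$. Now let $S$ grow.
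\end{proof}

Fix a prime $p$, and regard the determinants $\psi_\tau$ attached to $G_p$ as characters of $\Gal(\overline K/K)$.

\begin{lemma}\label{lem:det}
There is a positive integer $E_1=E_1(g,d)$ with the following property. If $A/K$ is neat and $s\in\Gal(\overline K/K)$, then there is a product $s_0$ of elements of inertia groups above $p$ such that $\psi_\tau(s)^{E_1}=\psi_\tau(s_0)$ for all $\tau$.
\end{lemma}

\begin{proof}
Each $\psi_\tau$ is unramified at the finite places $v\nmid p$, where inertia is unipotent. It occurs in an exterior power of $V_pA\otimes\Qpbar$. At $v\mid p$ it is therefore semistable, and being a character, it is crystalline. On inertia, a crystalline character corresponds under local reciprocity to an algebraic character of the units, whose exponents are its Hodge--Tate weights up to sign \cite[Proposition B.4]{Con}. Let $[u]$ denote the image of $u\in(\cO_K\otimes\ZZ_p)^\times$ under the product of the local reciprocity maps. Then
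\[
\psi_\tau([u])=\prod_{\sigma\colon K\to\Qpbar}\sigma(u)^{\mu_{\tau\sigma}},\qquad \mu_{\tau\sigma}\in\ZZ,\quad|\mu_{\tau\sigma}|\leq n.
\]
The matrix $\mu=(\mu_{\tau\sigma})$ is determined by this formula. So it is invariant under the simultaneous action of $\Gal(\Qpbar/\QQ_p)$ on rows and columns. Its Moore--Penrose inverse $\mu^+$ is a rational matrix with the same invariance, and $\mu\mu^+\mu=\mu$. Given $g$ and $d$, there are only finitely many possible matrices $\mu$. Hence $e_1\mu^+$ is integral for some positive integer $e_1=e_1(g,d)$.

Let $x$ be an integral row vector with $x\mu=0$, and put $\psi^x=\prod_\tau\psi_\tau^{x_\tau}$. This character is unramified at every finite place, so it has finite order. We claim that its order divides an integer $w=w(g)$. Let $Z'$ be the compositum of the fields $\tau(Z)$, which has degree at most $n!$ over $\QQ$. Let $\phi$ be a Frobenius element at a place of good reduction not dividing $p$. It acts as an endomorphism of the reduction, so
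\[
\sum_\tau\tau(z)\tr(\phi^k\,|\,V_\tau)=\tr(z\phi^k)\in\QQ\qquad(z\in Z,\ k\geq1).
\]
Letting $z$ run through a basis of $Z$, we find $\tr(\phi^k\,|\,V_\tau)\in Z'$, and hence $\psi_\tau(\phi)\in Z'$. By Chebotarev's theorem, the values of $\psi^x$ are roots of unity in $Z'$. This proves the claim.

By the invariance of $\mu^+$, there is a unit $u\in(\cO_K\otimes\ZZ_p)^\times$ with
\[
\sigma(u)=\prod_\tau\psi_\tau(s)^{e_1\mu^+_{\sigma\tau}}\qquad\text{for all }\sigma.
\]
Then $\psi_\tau(s)^{e_1}\psi_\tau([u])^{-1}=\psi^x(s)$, where $x$ is the row of $e_1(1-\mu\mu^+)$ indexed by $\tau$. This row satisfies $x\mu=0$. We may therefore take $E_1=e_1w$, and let $s_0$ be a product of inertia elements representing $[u^w]$.
\end{proof}

\begin{theorem}\label{thm:core}
Put $d_0=12^{n^2}J_1\,n!$. There are constants $c=c(g,d)$ and $\gamma=\gamma(g)$ with the following property. Suppose that $\disc(B)\leq\Delta$ whenever $L/K$ has degree at most $d_0$ and $B/L$ is $L$-isogenous to $A^n$. Then $|Q_p|\leq c\Delta^{\gamma}$ for every prime $p$.
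\end{theorem}

\begin{proof}
By \eqref{eq:basechange}, we may replace $K$ by $K(A[12])$, so that $A/K$ is neat. By Proposition \ref{prop:abelian}, there is a subextension of $F_p/K$ of degree at most $J_1$ over which $F_p$ is abelian. Replacing $K$ by this subextension does not change $F_p$. We may therefore assume that $Q_p$ is abelian. The hypothesis on discriminants still holds over all extensions of the new field $K$ of degree at most $n!$.

Let $\pi\colon\Gal(\overline K/K)\to Q_p$ be the natural surjection. It factors through both $G_p$ and $G^{(p)}$, and we use the two factorizations in turn.

First, $\pi$ kills $[G_p,G_p]$. Lemma \ref{lem:disc}, applied over the extensions of degree at most $n!$, gives $\delta(G_1)\leq(n!)^{n^2}\Delta$ for every subgroup $G_1\subseteq G_p$ of index at most $n!$. By Proposition \ref{prop:commutator}(2), the image of $H_p$ in $Q_p$ is killed by a positive integer $E_2$ that is bounded by a polynomial in $\Delta$ depending only on $n$.

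Second, we claim that the image in $Q_p$ of every inertia group above $p$ is killed by
\[
E_3=\Bigl(N\prod_\ell\delta(G_\ell)^\kappa\Bigr)^{5n^2}.
\]
For $\ell\neq p$, let $D_\ell$ be the group of $h\in H_\ell$ such that $G^{(p)}$ contains the element with component $h$ at $\ell$ and $1$ elsewhere. This group is normal in $G_\ell$. Viewing it inside $G^{(p)}$, we see that $\pi$ kills $[G_\ell,D_\ell]$, since $Q_p$ is abelian.

An inertia element above $p$ has image $(u_\ell)_{\ell\neq p}$ in $G^{(p)}$, with each $u_\ell$ unipotent. In particular, $u_\ell$ lies in $H_\ell$ and generates a pro-$\ell$ group. The subgroup generated by $(u_\ell)_{\ell\neq p}$ is thus the product of the groups generated by its components, and so $u_\ell\in D_\ell$. By Proposition \ref{prop:commutator}(1), the order of $\pi(u_\ell)$ divides $\eta(G_\ell)$, which divides $E_3$. The claim follows by continuity. By Lemma \ref{lem:disc}, the integer $E_3$ is also bounded by a polynomial in $\Delta$ depending only on $n$.

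Now let $s\in\Gal(\overline K/K)$, and take $s_0$ from Lemma \ref{lem:det}. The image of $s^{E_1}s_0^{-1}$ in $G_p$ lies in $H_p$, and $\pi(s_0)^{E_3}=1$. Hence $\pi(s)^{E_1E_2E_3}=1$. Lemma \ref{lem:exponent} gives $|Q_p|\leq(E_1E_2E_3)^{4n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
The field $K(A[p^\infty])\cap K(A[m])$ lies in $F_p$. Apply Theorem \ref{thm:core} with the value of $\Delta$ that Proposition \ref{prop:MW} gives for $A^n$, of height $nh(A)$, over fields of degree at most $dd_0$.
\end{proof}

\section{\bf Uniform bounds --- endomorphism rings}\label{sec:coleman}

To obtain a uniform bound from Theorem \ref{thm:core}, we need the following input. The proof is Tate's argument \cite{Tate}, run along a sequence of abelian varieties, with Proposition \ref{prop:count} as the finiteness statement.

\begin{prop}\label{prop:coleman}
Assume Conjecture \ref{conj:BL}. For abelian varieties $A$ of dimension $g$ over number fields of degree at most $d$, the integer $\disc(A)$ is bounded in terms of $g$ and $d$.
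\end{prop}

\begin{proof}
Suppose that $A_i/K_i$ is a sequence of such varieties with $\disc(A_i)\to\infty$. By Zarhin's trick, after changing $g$, we may assume that the $A_i$ are principally polarized. Fix a prime $r>48g$ and replace $K_i$ by $K_i(A_i[r])$. The degrees remain bounded, and all elements of $R_i=\End(A_{i,\overline K_i})$ are defined over $K_i$. By Proposition \ref{prop:count}, there is $\nu$ such that $\#\mathcal A_{4g}(r)(K_i)\leq\nu$ for all $i$.

We may assume that all $R_i$ have the same rank $\varrho$. Fix a non-principal ultrafilter on the set of indices; the words ``almost all'' and limits over $i$ refer to it. Identify each $T_5A_i$ with $T=\ZZ_5^n$ so that the Weil pairing becomes the standard symplectic form $\langle\ ,\ \rangle$. The Rosati involution $\dagger$ is then the adjoint for this form.

\medskip
\noindent\emph{Bounded endomorphisms.}
Let $R$ be the set of sequences $(x_i)$, with $x_i\in R_i$ and $\tr(x_ix_i^\dagger)$ bounded, modulo those that vanish for almost all $i$. The Rosati norm is submultiplicative, so $R$ is a ring with involution. It carries the integer-valued positive definite form $\lim\tr(x_iy_i^\dagger)$. Any $\varrho$ elements of $R$ have Gram determinant zero, since otherwise that determinant would bound $\disc(A_i)$ for almost all $i$. Hence $\dim(R\otimes\QQ)<\varrho$. Having a positive involution, $R\otimes\QQ$ is semisimple.

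Taking $5$-adic limits gives a ring homomorphism $R\to M_n(\ZZ_5)$. Let $\cR$ be the $\QQ_5$-span of its image. This is a semisimple algebra of dimension less than $\varrho$.

We will show that $\cR$ contains $x=\lim x_i$ for \emph{every} sequence $x_i\in R_i$. This gives a contradiction. Indeed, $R_i/5R_i$ acts faithfully on $A_i[5]$, so a basis of $R_i$ is linearly independent in $M_n(\FF_5)$, and the limits of such bases are $\varrho$ independent matrices.

\medskip
\noindent\emph{A sequence of isogenous varieties.}
Choose $\iota\in\ZZ_5$ with $\iota^2=-1$, and put
\[
y_i=\begin{pmatrix}0&x_i\\-x_i^\dagger&0\end{pmatrix},\qquad
W_i=\{(w_1,w_2)\in T^2\oplus T^2: w_1+\iota w_2=y_i(w_1-\iota w_2)\}.
\]
Define $y$ and $W$ from $x$ in the same way. In the coordinates $s=w_1-\iota w_2$ and $t=w_1+\iota w_2$, the product symplectic form on $T^4$ is $\frac12(\langle s,t'\rangle+\langle t,s'\rangle)$, and $W_i$ is the graph $t=y_is$. Since $y_i^\dagger=-y_i$, the module $W_i$ is a Lagrangian direct summand of $T^4=T_5(A_i^4)$. It is Galois stable.

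For $k\geq0$, put $T_{i,k}=W_i+5^kT^4$ and $T_k=W+5^kT^4$. For each $k$, these lattices agree for almost all $i$. There is a $K_i$-isogeny $f_{i,k}\colon B_{i,k}\to A_i^4$ of $5$-power degree that maps $T_5B_{i,k}$ onto $T_{i,k}$. The symplectic form on $T_{i,k}$ is $5^k$ times a perfect form. Hence the pullback of the product polarization is $5^k$ times a principal polarization of $B_{i,k}$. The $r$-torsion of $B_{i,k}$ is rational over $K_i$, so after a choice of level structure $B_{i,k}$ defines a point of $\mathcal A_{4g}(r)(K_i)$. For each $i$, therefore, the $B_{i,k}$ fall into at most $\nu$ isomorphism classes of polarized varieties.

\medskip
\noindent\emph{Passing to the limit.}
Call $k$ and $k'$ equivalent if $B_{i,k}\simeq B_{i,k'}$ as polarized varieties for almost all $i$. Among any $\nu+1$ integers, two are equivalent. So some class $I$ is infinite; let $k_0$ be its least element.

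For $k\in I$ and almost all $i$, choose a polarized isomorphism $\phi_{i,k}\colon B_{i,k_0}\to B_{i,k}$, and put $u_{i,k}=f_{i,k}\phi_{i,k}f_{i,k_0}^{-1}$. Then
\[
u_{i,k}(T_{i,k_0})=T_{i,k},\qquad 5^{k_0}u_{i,k}\in M_4(R_i),\qquad u_{i,k}^\dagger u_{i,k}=5^{k-k_0}.
\]
Taking traces in the last equation shows that the entries of $5^{k_0}u_{i,k}$ have Rosati norm bounded independently of $i$. Hence $u_k=\lim u_{i,k}$ lies in $M_4(\cR)$, and $u_k(T_{k_0})=T_k$.

The $u_k$ lie in the compact ring $\End(T_{k_0})$. So a subsequence converges, as $k\to\infty$, to some $u\in M_4(\cR)$, and by compactness $u(T_{k_0})=\bigcap_kT_k=W$.

Let $z\in M_n(\QQ_5)$ commute with $\cR$. Acting diagonally on $T^4\otimes\QQ_5$, it commutes with $u$ and hence preserves $W\otimes\QQ_5$. This space is the graph of $y$, so $z$ commutes with $y$, and therefore with $x$. Since $\cR$ is semisimple, the double centralizer theorem gives $x\in\cR$, as required.
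\end{proof}

\section{\bf Uniform bounds --- division fields}\label{sec:uniform}

We assume Conjecture \ref{conj:BL} throughout this section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The varieties $B$ in Theorem \ref{thm:core} have dimension $2g^2$ and are defined over fields of degree at most $dd_0$. By Proposition \ref{prop:coleman}, we may take $\Delta$ to depend only on $g$ and $d$. Thus there is $C=C(g,d)$ with
\begin{equation}\label{eq:uniform}
|Q_p|\leq C\qquad\text{for all primes }p.
\end{equation}
This is the first assertion, and the others follow from Lemma \ref{lem:type}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coincidence}]
The inclusion persists over $K(A[12])$, so after increasing $d$ we may assume that $A/K$ is neat. By Lemma \ref{lem:disc} and Proposition \ref{prop:coleman}, we may choose $C\geq2$ in \eqref{eq:uniform} so that every prime $p>C$ is good for $G_p$.

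Let $p^\alpha$ and $p^\beta$ be the exact powers of a prime $p$ dividing $a$ and $b$, and suppose that $\alpha>\beta$. It suffices to bound $p^\alpha$ in terms of $g$ and $d$. The group $U_p(\beta)$ acts trivially on $A[b]$, and hence on $A[a]$. Therefore
\[
U_p(\alpha-1)=U_p(\alpha).
\]
Let $X\subseteq(\ZZ/p^\alpha\ZZ)^\times$ be the image of $U_p$ under the cyclotomic character. By \eqref{eq:uniform}, it has index at most $dC$. It is a quotient of $U_p/U_p(\alpha)$, because $\zeta_{p^\alpha}\in K(A[p^\alpha])$.

If $\alpha=1$, then $X$ is trivial and $p-1\leq dC$. Suppose that $\alpha\geq2$ and $p^\alpha\neq4$, so that $\alpha-1\geq k_p$. Since $\gr_{\alpha-1}U_p=0$, the inclusions \eqref{eq:power} give $U_p(k_p)=U_p(\alpha)$. Thus $X$ is a quotient of $U_p/U_p(k_p)$. If $p>dC$, then $p$ divides $|X|$, so the normal subgroup $\overline U_p$ of $\overline G_p$ has a composition factor of order $p$. This contradicts Lemma \ref{lem:good}. Hence $p\leq dC$, and
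\[
p^{\alpha-1}\leq dC\cdot|X|\leq dC\cdot p^{2n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semistable}]
Let $T$ be the Galois group of $K(A[a])\cap K(A[b])$ over $K$. Every $U_\ell$ has trivial image in $T$, since $\ell$ is prime to $a$ or to $b$. Hence $G\to T$ factors through the image $\Gamma_b$ of $G$ in $\prod_{\ell\mid b}Q_\ell$. Let $T_b\subseteq T$ be the image of those elements of $\Gamma_b$ whose components are trivial at all $\ell>C$. It is a normal subgroup of order at most $C^C$. Define $T_a$ in the same way.

Let $v$ be a finite place prime to $b$. For each $\ell\mid b$, inertia at $v$ acts unipotently on $T_\ell A$, so its image in $Q_\ell$ is an $\ell$-group. By \eqref{eq:uniform}, this image is trivial when $\ell>C$. Thus inertia at $v$ maps into $T_b$. Likewise, inertia at a place prime to $a$ maps into $T_a$. Every finite place is of one of these two kinds. The fixed field of $T_aT_b$ is therefore unramified over $K$ at all finite places, and $|T_aT_b|\leq C^{2C}$. When $K=\QQ$, this fixed field is $\QQ$ by Minkowski's theorem.
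\end{proof}

\begin{remark}\label{rem:limits}
It is natural to ask whether $[K(A[a])\cap K(A[b]):K]$ is bounded in terms of $g$ and $d$ for all coprime $a$ and $b$. By Theorems \ref{thm:main} and \ref{thm:semistable}, the only possible obstruction is a large extension of $K(A[12])$ that is unramified at all finite places and has bounded exponent. Our method does not exclude this. It detects small mod $\ell$ images only through the algebras that they span. It would not detect, for example, many primes $\ell$ at which the image preserves a tensor decomposition of $A[\ell]$, and each such prime could contribute an additional quadratic character.
\end{remark}

\begin{thebibliography}{DLRM23}

\bibitem[Abr97]{Abr} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. \textbf{128} (1997).

\bibitem[AV96]{AV} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. \textbf{2} (1996).

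\bibitem[BJ16]{BJ} J. Brau and N. Jones, \emph{Elliptic curves with $2$-torsion contained in the $3$-torsion field}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem[Bru20]{Bru} Y. Brunebarbe, \emph{A strong hyperbolicity property of locally symmetric varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[CP22]{CP} F. Campagna and R. Pengo, \emph{Entanglement in the family of division fields of elliptic curves with complex multiplication}, Pacific J. Math. \textbf{317} (2022).

\bibitem[CI99]{CI} R. Coleman and A. Iovita, \emph{The Frobenius and monodromy operators for curves and abelian varieties}, Duke Math. J. \textbf{97} (1999).

\bibitem[Con11]{Con} B. Conrad, \emph{Lifting global representations with local properties}, preprint (2011).

\bibitem[DLR23]{DLR} H. B. Daniels and \'A. Lozano-Robledo, \emph{Coincidences of division fields}, arXiv:1912.05618.

\bibitem[DLRM23]{DLRM} H. B. Daniels, \'A. Lozano-Robledo and J. S. Morrow, \emph{Towards a classification of entanglements of Galois representations attached to elliptic curves}, arXiv:2105.02060.

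\bibitem[DM22]{DM} H. B. Daniels and J. S. Morrow, \emph{A group theoretic perspective on entanglements of division fields}, arXiv:2008.09886.

\bibitem[DGL24]{DGL} T. Day and R. Gajek-Leonard, \emph{Entanglement of elliptic curves upon base extension}, arXiv:2403.03073.

\bibitem[Fal83]{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem[JM22]{JM} N. Jones and K. McMurdy, \emph{Elliptic curves with non-abelian entanglements}, arXiv:2008.09087.

\bibitem[LP11]{LP} M. Larsen and R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[MW93]{MW93} D. Masser and G. W\"ustholz, \emph{Isogeny estimates for abelian varieties, and finiteness theorems}, Ann. of Math. \textbf{137} (1993).

\bibitem[MW94]{MW94} D. Masser and G. W\"ustholz, \emph{Endomorphism estimates for abelian varieties}, Math. Z. \textbf{215} (1994).

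\bibitem[OSZ21]{OSZ} M. Orr, A. N. Skorobogatov and Yu. G. Zarhin, \emph{On uniformity conjectures for abelian varieties and K3 surfaces}, Amer. J. Math. \textbf{143} (2021).

\bibitem[R\'em18]{Rem} G. R\'emond, \emph{Conjectures uniformes sur les vari\'et\'es ab\'eliennes}, Q. J. Math. \textbf{69} (2018).

\bibitem[Ser13]{Ser13} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. \textbf{88} (2013).

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[Sil92]{Sil} A. Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra \textbf{77} (1992).

\bibitem[Tat66]{Tate} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966).

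\bibitem[Tur26]{Tur} G. C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem[Zyw19]{Zyw} D. Zywina, \emph{An effective open image theorem for abelian varieties}, preprint (2019).

\end{thebibliography}
\end{document}
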